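\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}\def\KK{\mathbf{K}}\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}\def\cU{\mathcal{U}}\def\cZ{\mathcal{Z}}
\def\Ell{\mathrm{Ell}}\def\TMF{\mathrm{TMF}}\def\Loc{\mathrm{Loc}}
\def\Lp{\mathrm{L}}\def\pt{\mathrm{pt}}\def\pr{\mathrm{pr}}
\def\Vect{\mathrm{Vec}}\def\Rep{\mathrm{Rep}}\def\Mor{\mathsf{Mor}}
\def\sq{/\!/}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\ev}{ev}
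\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Morita invariance for equivariant elliptic cohomology]{Morita invariance and 2-characters for integral equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twisted equivariant topological modular forms of a finite group, as a $\TMF$-module, depend only on its 2-category of twisted 2-representations, or equivalently on the Drinfeld center of the associated fusion category. No primes are inverted. More generally, every bimodule category induces a map of $\TMF$-modules. These maps respect composition on every \'etale chart of the moduli stack of elliptic curves, and hence over $\TMF[1/6]$. The main step is an integral gauging formula: the elliptic character of a 2-representation commutes with pushforward along every group homomorphism. For nonsolvable kernels the proof passes through the algebraic K-theory of complex K-theory.
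\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The equivariant K-theory of a point is built from the category of representations of the group. A linear functor between two such categories induces a map on K-theory, whether or not it comes from a homomorphism. This is the basic sense in which K-theory belongs to representation theory.

One would like a similar statement for \emph{equivariant elliptic cohomology}. Berwick-Evans and Tripathy~\cite{BET} give a cocycle model over $\C$, regard it as a theory of elliptic characters, and point out that the representation theory behind these characters is not understood. For a finite group $G$ there is a natural candidate for a part of it. Ganter and Kapranov~\cite{GK} showed that an action of $G$ on a linear category, a \emph{2-representation}, has a character that is a function on commuting pairs. The same functions appear in Morava E-theory at height two~\cite{HKR} and in Devoto's theory~\cite{Devoto}. Both 2-representations and Devoto's theory can be twisted by a class $\omega\in H^3(G;\Q/\Z)\simeq H^4(BG;\Z)$.

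Over the integers the situation is less clear. Lurie~\cite{LurieIII} and Gepner--Meier~\cite{GM} define equivariant elliptic cohomology as a limit over the abelian subgroups of $G$. The 2-category of 2-representations does not remember these subgroups, nor even whether $G$ is abelian. Characters do not settle the matter either. By an example of Kriz~\cite{Kriz}, the elliptic cohomology of $BG$ need not be a vector bundle on the moduli stack of elliptic curves.

This paper proves that the integral theory nevertheless depends only on 2-representations, and that it is functorial in them.

\subsection*{Motivation from gauge theory}
Twisted 2-representations are module categories over the fusion category $\Vect_G^\omega$. They are the topological boundary conditions of the Dijkgraaf--Witten theory of $(G,\omega)$, a 3-dimensional field theory determined by the Drinfeld center $\cZ(\Vect_G^\omega)$. The equivariant form of the Stolz--Teichner conjecture discussed in~\cite[\S1]{BET} suggests that twisted equivariant $\TMF$ classifies the supersymmetric boundary conditions of the same theory. It should then be an invariant of the center, and topological interfaces should act on it. Expectations of this kind appear in~\cite{LinPei,GKMP}.

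Several pieces of this picture are known. The character identities over $\C$ go back to~\cite{GK,Ganter} and, in physics, to~\cite{HHPS}. For abelian $p$-groups and Morava E-theory, the basic duality is the chromatic Fourier transform of Barthel--Carmeli--Schlank--Yanovski~\cite{BCSY}. Dualities arising from gauging are studied in equivariant $\TMF$ in~\cite{Dual}, where the twisted theory is taken as an input. The idea of reaching elliptic cohomology from 2-vector spaces through iterated K-theory is due to Baas--Dundas--Rognes~\cite{BDR}. Our proof rests on Lurie's tempered ambidexterity~\cite{LurieIII}, the chromatic Nullstellensatz~\cite{BSY}, and cyclotomic redshift~\cite{BMCSY}.

\subsection*{Outline and overview of results}
In~\S\ref{sec:twists} we construct the $\TMF$-module $\TMF(BG,\omega)$ from the Weil pairing. The existence of such twists was outlined in~\cite[\S5.1]{Lurie}; see~\cite{ABG,Westerland} for nonequivariant versions.

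In~\S\ref{sec:char} we assign to each $\omega$-twisted 2-representation $M$ an elliptic character $\ch(M)\in\pi_0\TMF(BG,\omega)$. A homomorphism $f$ gives a pushforward $f_*$ of 2-representations, which passes to equivariant objects for the kernel and then induces. It also gives Lurie's transfer $\int_f$, defined by ambidexterity.

In~\S\ref{sec:gauging} we prove the \emph{gauging formula} (Theorem~\ref{thm:gauging})
\[
\ch(f_*M)=\int_f\ch(M).
\]
It holds for every homomorphism of finite groups, on every \'etale chart, including those in which $2$ and $3$ are not invertible. Modulo torsion it is the known character identity. Most of the work is to show that it holds exactly at the supersingular points.

In~\S\ref{sec:Morita} we deduce the main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:center}). Bimodule categories act on twisted equivariant elliptic cohomology, compatibly with relative tensor products, and
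\[
\cZ(\Vect_G^\omega)\simeq\cZ(\Vect_H^\eta)\ \text{ as braided categories}\quad\Longrightarrow\quad \TMF(BG,\omega)\simeq\TMF(BH,\eta).
\]
Thus every group-theoretical fusion category has a $\TMF$-module, well defined up to equivalence. Appendix~\ref{sec:background} states the results from the literature that we use.

The results have three limitations. They verify a prediction of the Stolz--Teichner conjecture and do not prove any case of the conjecture itself. They concern finite groups, and we do not define a $\TMF$-module for an arbitrary fusion category. Finally, the equivalences above hold over $\TMF$, but we prove the composition law only on charts and over $\TMF[1/6]$. We do not know whether it holds over $\TMF$ at the primes $2$ and $3$.

\subsection*{Notation and conventions}
A \emph{chart} is an $E_\infty$-ring $R$ with an \'etale map from $\Spec R$ to the moduli stack of oriented elliptic curves. Then $R$ is even and weakly periodic, $\pi_0R$ is smooth over $\Z$, and $\TMF$ is the limit of all charts.

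A \emph{finite groupoid} is a finite disjoint union of spaces $BG$ with $G$ finite. A \emph{covering} is a map whose homotopy fibers are finite sets. The \emph{kernels} of a map of finite groupoids are the kernels of the induced maps on fundamental groups. We write $S\sq G$ for a homotopy quotient.

Put $\KK=K(\Q/\Z,3)$ and $\KK_N=K(\frac1N\Z/\Z,3)$. A \emph{twist} on a $\pi$-finite space $X$ is a map $\omega\colon X\to\KK$, and we use the same letter for its pullbacks. We regard $\Q/\Z$ as a subgroup of $\C^\times$. Cohomology has coefficients in $\Q/\Z$ unless we say otherwise. Module and bimodule categories are finite semisimple over $\C$.

\section{Twisted equivariant elliptic cohomology}\label{sec:twists}

We use the category $\Loc_R(X)$ of tempered local systems and its properties (T1)--(T3), recalled in~\S\ref{sec:tempered}.

\subsection{The universal twist}
Let $R$ be a chart and $i\colon\pt\to\KK_N^m$ the base point. A \emph{pointed line} on $\KK_N^m$ is an object $\cF\in\Loc_R(\KK_N^m)$ with an equivalence $i^*\cF\simeq R$. Its monodromy is a unit in $\pi_0\Ell_R(\Omega\KK_N^m)$. By (T2) this ring is the ring of functions on $\mu_N^m$.

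\begin{prop}\label{prop:lines}
Every $\cF\in\Loc_R(\KK_N^m)$ is a retract of $i_*i^*\cF$. The space of pointed lines is discrete, and monodromy identifies it with the group of characters of $\mu_N^m$ over $\pi_0R$.
\end{prop}

\begin{proof}
Put $\Omega=\Omega\KK_N^m$. The composite $\cF\to i_*i^*\cF\simeq i_!i^*\cF\to\cF$ is multiplication by $\int_i1$. This class lies in $\pi_0\Ell_R(\KK_N^m)=\pi_0R$, and by base change it equals $\int_\Omega1$. Since $\pi_0R$ is torsion-free we may compute it rationally. By (T3) it is the homotopy cardinality of $\Map(T^2,\Omega)$, which is $(N\cdot N^{-2}\cdot N)^m=1$. This proves the first claim.

It follows that $i_!R$ is a compact generator. Its endomorphism algebra is the dual of $\Ell_R(\Omega)$ with the Pontryagin product. By (T2) this algebra is flat over $R$, and its $\pi_0$ is the ring of functions on the Cartier dual $(\Z/N)^m$ of $\mu_N^m$. Hence $\Loc_R(\KK_N^m)$ is a product of copies of the category of $R$-modules indexed by $(\Z/N)^m$, and $i^*$ is the direct sum functor.

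A pointed line is therefore a decomposition of $R$ into summands indexed by $(\Z/N)^m$. Such decompositions form a discrete space, namely the set of characters of $\mu_N^m$. Monodromy is multiplicative under tensor products, so in particular pointed lines are invertible.
\end{proof}

\begin{constr}\label{constr:twist}
Let $\LL$ be the pointed line on $\KK_N$ whose monodromy is the inclusion $\mu_N\subset\mathbb{G}_m$. The space of maps of commutative monoid objects from $\KK_N$ to the presheaf $\Pic\Loc_R(-)$ is a limit of products of spaces of pointed lines on powers of $\KK_N$. These are discrete, so $\LL$ refines uniquely to such a map. For the same reason it is coherently compatible with changes of $N$ and of the chart.

Since $\Map(X,\KK)=\colim_N\Map(X,\KK_N)$, a twist $\omega$ on $X$ determines an invertible object $\LL^\omega$, with $\LL^{\omega+\omega'}\simeq\LL^\omega\otimes\LL^{\omega'}$. Define
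\[
\Ell_R(X,\omega)=\Gamma(X,\LL^\omega),\qquad\TMF(X,\omega)=\lim_R\Ell_R(X,\omega),
\]
where the limit is over charts. For an algebra $R$ over a chart we define $\LL^\omega$ by extension of scalars.
\end{constr}

Products, pullbacks and transfers pass to the limit by (T1). A null-homotopy $\psi$ of $\omega$ trivializes $\LL^\omega$, and so gives a class $[\psi]\in\pi_0\TMF(X,\omega)$.

\begin{lem}\label{lem:retract}
There is a $\pi$-finite space $\widetilde X$ such that $\Ell_R(X,\omega)$ is a retract of $\Ell_R(\widetilde X)$. The module $\Ell_R(X,\omega)$ is perfect, commutes with extension of scalars, and satisfies the K\"unneth formula.
\end{lem}

\begin{proof}
Factor $\omega$ through some $\KK_N$ and let $\widetilde X$ be the homotopy fiber. By Proposition~\ref{prop:lines}, $\LL$ is a retract of $i_*R$. Pulling back to $X$ and taking sections gives the first claim. The rest follows from (T1).
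\end{proof}

By affineness of the moduli stack~\cite{MM}, we also have $R\otimes_\TMF\TMF(X,\omega)\simeq\Ell_R(X,\omega)$.

\subsection{Comparing with Devoto's theory}\label{sec:rational}
Rationalize a chart and trivialize the torsion of its elliptic curve by a faithfully flat extension. The Weil pairing then identifies $\Q/\Z$ with the roots of unity. By (T3), a class on $X$ becomes a section of a line bundle on $\Map(T^2,X)$.

A null-homotopy of $\omega$ over $x\colon T^2\to X$ trivializes the fiber at $x$. By the definition of $\LL$, changing the null-homotopy by $a\in H^2(T^2)=\Q/\Z$ changes the trivialization by the root of unity $a$. So this line bundle is the transgression of $\omega$. For $X=BG$ we recover the algebraic form of Devoto's theory twisted by the Freed--Quinn line~\cite{FQ}, as in~\cite[\S2.5 and \S5]{BET}. Transfers become sums over groupoids, weighted by the inverse orders of automorphism groups.

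\subsection{Torsion classes}

\begin{lem}\label{lem:torsion}
Let $R$ be a chart and $\delta\in\pi_0\Ell_R(X,\omega)$ a torsion class. Suppose that for each supersingular point of $\Spec\pi_0R$, the class $\delta$ vanishes after extending scalars to the Lubin--Tate theory of that point over some algebraically closed field. Then $\delta=0$.
\end{lem}

\begin{proof}
It is enough to show that $\delta$ vanishes in the localization at each closed point $x$. At a supersingular point this follows from faithful flatness.

Let $x$ be ordinary, of characteristic $p$. Let $R'$ be the $p$-completion of the splitting algebra~\cite[\S2.7]{LurieIII} of the connected--\'etale sequence over $L_{K(1)}R$. It is flat over $R$ and has a point above $x$. By (T3), $\Ell_{R'}(\widetilde X)$ is the $R'$-cohomology of the $\pi$-finite space $\Lp\widetilde X$.

A $\pi$-finite space is $K(1)$-equivalent to its fundamental groupoid, and the $K(1)$-cohomology of a finite group is finite and even. Hence $\Ell_{R'}(\widetilde X)$ is finite free. By Lemma~\ref{lem:retract}, $\pi_0\Ell_R(X,\omega)$ is torsion-free at $x$.
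\end{proof}

\section{Elliptic characters of 2-representations}\label{sec:char}

\subsection{A review of 2-representations}
A \emph{2-vector space} is a $\C$-linear category equivalent to $\Vect^n$ for some $n$. A twist $\omega$ on a $\pi$-finite space $X$ determines a bundle over $X$ whose fiber is the 2-category of 2-vector spaces. A \emph{2-representation of $(X,\omega)$} is a section of this bundle. For $X=BG$ it is a module category over $\Vect_G^\omega$.

The simple objects of a 2-representation $M$ form a covering $c\colon Y\to X$, and $M$ determines a null-homotopy $\psi$ of $\omega$ on $Y$. This gives a bijection between equivalence classes of 2-representations and of pairs $(Y,\psi)$; see~\cite{Ostrik} for the case of groups. A priori $\psi$ has coefficients in $\C^\times$. Since $H^j(Y;\Q/\Z)\simeq H^j(Y;\C^\times)$ for $j>0$, it has a unique homotopy class of lifts to $\Q/\Z$. We write $\psi$ also for the associated 2-representation of $Y$ of rank one.

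Let $f\colon Y\to X$ be a map whose fibers are finite groupoids, and let $M$ be a 2-representation of $(Y,f^*\omega)$. The pushforward $f_*M$ has as its fibers the categories of sections of $M$ over the fibers of $f$. It is compatible with composition and base change, and satisfies the projection formula. In this notation the 2-representation attached to a pair $(Y,\psi)$ is $c_*\psi$.

\begin{ex}\label{ex:Mackey}
Let $f\colon BG\to BQ$ come from a surjection with kernel $N$, let $\omega=0$, and let $\psi\in H^2(G)$. Then $f_*\psi$ is the category of modules over the twisted group algebra $\C^\psi[N]$. A simple module $U$ has a stabilizer $Q_U$, with preimage $G_U$. If $e$ is the block idempotent of $U$, then
\begin{equation}\label{eq:block}
e\,\C^\psi[G_U]\simeq\End(U)\otimes\C^{\psi_U}[Q_U],
\end{equation}
where the second factor is the commutant of the first. The pair attached to $f_*\psi$ is the union of the $(BQ_U,\psi_U)$ over the orbits of simple modules.
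\end{ex}

\subsection{The character}

\begin{defn}
The \emph{elliptic character} of $M=c_*\psi$, where $c$ is a covering, is
\[
\ch(M)=\int_c[\psi]\in\pi_0\TMF(X,\omega).
\]
\end{defn}

By (T1), $\ch$ is additive, sends $\boxtimes$ to products, commutes with pullback, and commutes with pushforward along coverings. For a finite $G$-set $S$ we write $[S]=\ch(\Vect^S)$. This defines a ring homomorphism on the Burnside ring of $G$.

For a map $f$ whose fibers are finite groupoids, define the \emph{defect}
\[
\delta(f,M)=\int_f\ch(M)-\ch(f_*M).
\]
It is additive, commutes with base change, and vanishes when $f$ is a covering. Directly from the definition,
\begin{align}
\delta(f'f,M)&=\int_{f'}\delta(f,M)+\delta(f',f_*M),\label{eq:comp}\\
\delta(f,M\boxtimes f^*M')&=\delta(f,M)\cdot\ch(M').\label{eq:proj}
\end{align}

\section{The gauging formula}\label{sec:gauging}

\begin{thm}\label{thm:gauging}
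Let $f\colon Y\to X$ be a map of finite groupoids, $\omega$ a twist on $X$, and $M$ a 2-representation of $(Y,f^*\omega)$. For every chart $R$,
\[
\ch(f_*M)=\int_f\ch(M)\qquad\text{in }\pi_0\Ell_R(X,\omega).
\]
The same identity holds in $\pi_0\TMF(X,\omega)[1/6]$.
\end{thm}

The last sentence follows from the case $R=\TMF(3)[1/2]$. This ring is Galois over $\TMF[1/6]$ with group of order $48$, so extension of scalars to it is split injective. From now on we work over a chart.

\subsection{The formula modulo torsion}
The next lemma is a standard trace computation; compare~\cite{GK,Ganter}.

Consider an extension $1\to N\to G\to\Z^2\to1$ with $N$ finite, the standard generators $g,h$ of $\Z^2$, and a class $\psi\in H^2(G;\C^\times)$. Let $u_\gamma$ denote the standard basis of $\C^\psi[G]$. For commuting lifts $\tilde g,\tilde h$ define a scalar by
\[
u_{\tilde h}u_{\tilde g}u_{\tilde h}^{-1}=\epsilon(\tilde g,\tilde h)\,u_{\tilde g}.
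\]
With the appropriate orientation, it is the value of $\psi$ on the torus defined by $(\tilde g,\tilde h)$. For a simple $\C^\psi[N]$-module $U$ fixed by $g$ and $h$, let $\epsilon_U$ be the corresponding scalar for the algebra $\C^{\psi_U}[\Z^2]$ in~\eqref{eq:block}.

\begin{lem}\label{lem:trace}
Summing over commuting lifts and over fixed simple modules,
\[
\frac1{|N|}\sum_{(\tilde g,\tilde h)}\epsilon(\tilde g,\tilde h)=\sum_U\epsilon_U.
\]
\end{lem}

\begin{proof}
Let $\cA=\C^\psi[N]$, and let $\cA_g$ be the span of the $u_{\tilde g}$ for all lifts of $g$. Conjugation by any lift of $h$ induces the same operator on $V=\cA_g/[\cA,\cA_g]$. We compute its trace in two ways.

First, $V$ is the space of $N$-coinvariants of $\cA_g$. So the trace is the average over all lifts $\tilde h$ of their traces on $\cA_g$, which is the left side.

Second, decompose $\cA$ into matrix algebras. Then $V$ has one line for each simple module fixed by $g$, and $h$ permutes these lines. By~\eqref{eq:block}, it acts on the line of a fixed module $U$ by $\epsilon_U$.
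\end{proof}

\begin{cor}\label{cor:torsion}
For a map $f$ of $\pi$-finite spaces whose fibers are finite groupoids, $\delta(f,M)$ is a torsion class.
\end{cor}

\begin{proof}
By~\eqref{eq:comp} we may assume $M=\psi$. Evaluate at $x\colon T^2\to X$ as in~\S\ref{sec:rational}, and trivialize $\omega$ over $T^2$. A component of the fiber of $f$ that is not fixed by $\pi_1T^2$ contributes to neither term. A fixed component gives an extension of $\Z^2$, and its two contributions are the two sides of Lemma~\ref{lem:trace}. That identity is a rational linear relation among roots of unity, so it holds for any identification of $\Q/\Z$ with the roots of unity.
\end{proof}

\subsection{Reduction to a minimal normal subgroup}\label{sec:reduction}
We prove Theorem~\ref{thm:gauging} by induction on the largest order of a kernel of $f$. If all kernels are trivial then $f$ is a covering and there is nothing to prove.

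In general, write $M=c_*\psi$, pass to components, and factor through the image. By~\eqref{eq:comp}, we may assume that $M=\psi$ and that $f$ comes from an extension
\[
1\to N\to G\to Q\to1,\qquad N\neq1.
\]
None of these steps enlarges a kernel. Put $\delta=\delta(f,\psi)$. By Corollary~\ref{cor:torsion} and Lemma~\ref{lem:torsion}, we may replace $R$ by the Lubin--Tate theory $E$ of a supersingular curve over an algebraically closed field of characteristic $p$. We are free to enlarge this field.

Trivialize the prime-to-$p$ torsion of the curve. The space $\Lp BQ$ of (T3) is then the disjoint union of the classifying spaces of the centralizers $C_Q(g,h)$. Here $(g,h)$ runs over conjugacy classes of commuting pairs of elements of order prime to $p$. Restriction from $C_Q(g,h)$ to a Sylow $p$-subgroup $P$ is injective on twisted $E$-cohomology. So it is enough to show that $\delta$ vanishes on each such $BP$.

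For a sufficiently divisible $n$ prime to $p$, the triple $(g,h,P)$ defines a homomorphism $(\Z/n)^2\times P\to Q$. We have $\colim_nH^3((\Z/n)^2)=0$, so for suitable $n$ the pullback of $\omega$ comes from $P$. Base change along this homomorphism does not change $N$. We may therefore assume that
\begin{equation}\label{eq:model}
Q=D\times P,\qquad D=\langle g\rangle\times\langle h\rangle=(\Z/n)^2,\qquad\omega\text{ is pulled back from }P.
\end{equation}
Let
\[
\ev\colon\pi_0\Ell_E(BQ,\omega)\to\pi_0\Ell_E(BP,\omega)=E^0(BP,\omega)
\]
be restriction to the copy of $BP$ in $\Lp BQ$ lying over $(g,h)$. We must show that $\ev\delta=0$.

Suppose that $G$ has a normal subgroup strictly between $1$ and $N$. Then $f$ is a composite of two maps with smaller kernels, and $\delta=0$ by~\eqref{eq:comp} and induction. So we may assume that $N$ is a minimal normal subgroup. It is then an elementary abelian $p$-group, an elementary abelian group of order prime to $p$, or not solvable. We treat these cases in turn.

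First we record the value of $\ev$ on characters. The orders of $D$ and $P$ are coprime, so subgroups of $Q$ and cocycles on them split. Hence every indecomposable 2-representation of $(BQ,\omega)$ is an external product $M_D\boxtimes M_P$ of indecomposables. By (T3),
\begin{equation}\label{eq:evch}
\ev\ch(M_D\boxtimes M_P)=
\begin{cases}
\epsilon(M_D)\cdot\ch(M_P)&\text{if $M_D$ has rank one},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Here $\epsilon\colon H^2(D)\to\mu_n(\pi_0E)$ is the isomorphism given by evaluation on $(g,h)$ and the Weil pairing.

\subsection{Kernels of $p$-power order}
Suppose that $N$ is an elementary abelian $p$-group. Then $N^P$ is nontrivial and normal in $G$, so $P$ acts trivially on $N$. By minimality, $N^D$ is either $1$ or $N$.

\smallskip\noindent\emph{The case $N^D=1$.}
Let $\widetilde P$ be the preimage of $P$, and lift $D$ to $G$ by the Schur--Zassenhaus theorem. By coprime action, the centralizer of $D$ in $\widetilde P$ maps onto $P$. It meets $N$ trivially and centralizes $N$. Hence $G=G_1\times P$ with $G_1=N\rtimes D$.

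The abelianization of $G_1$ has order prime to $p$. The K\"unneth formula therefore gives $\psi=\psi_1+\psi_P$, where $\psi_1\in H^2(G_1)$ and $\psi_P$ is a null-homotopy of $\omega$ on $BP$. By~\eqref{eq:proj}, $\delta$ is the external product of $[\psi_P]$ with the defect of $\psi_1$ along $BG_1\to BD$. That defect is a torsion element of the free module $\pi_0\Ell_E(BD)$, so it vanishes.

\smallskip\noindent\emph{The case $N^D=N$.}
Now $N$ is central of order $p$, and we pass to a universal example. Let $\cU$ classify the following data: a principal $BN$-bundle, a twist on its base, and a null-homotopy of that twist on its total space. The fiber of $\cU\to K(N,2)$ is
\[
\mathrm{fib}\big(\KK\to\Map(BN,\KK)\big)\simeq\Map_*(BN,K(\Q/\Z,2))\simeq B\widehat N,
\]
where $\widehat N$ is the character group and we use $H^2(N)=0$. The zero twist gives a section, and the base is simply connected. Hence $\cU\simeq K(N,2)\times B\widehat N$.

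The class $\delta$ is pulled back from $\cU$. By Corollary~\ref{cor:torsion} it is enough to show that $\pi_0\Ell_E(\cU,\omega)$ is torsion-free for the universal twist $\omega$. The homotopy groups of $\cU$ are $p$-groups, so $\Lp\cU=\cU$ and this is ordinary twisted $E$-cohomology.

The universal twist is null on each factor of $\cU$. It is therefore given by a pairing $N\otimes\widehat N\to\Q/\Z$. If the pairing is zero, the cohomology is free by (T2). Otherwise, push $\LL^\omega$ forward to $B\widehat N$. The fiber is $\Ell_E(K(N,2))$, whose $\pi_0$ is the ring of functions on $\mu_p$. A generator of $\widehat N$ acts by multiplication by a nontrivial character of $\mu_p$. So the homotopy of the fiber is free of rank one over $E_*[\widehat N]$. The local system is thus coinduced from a point, and its module of sections is $E$. In both cases there is no torsion.

\subsection{Kernels of order prime to $p$}
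Suppose that $N$ is abelian of order prime to $p$. Then $G=\Gamma\rtimes P$, where $\Gamma$ is the preimage of $D$. The restriction of $\psi$ to $P$ trivializes $\omega$. By~\eqref{eq:proj} we may assume that $\omega=0$ and that $\psi\in H^2(G)$ is trivial on $P$. Then $\psi$ has order prime to $p$.

We use the scalars $\epsilon$ of Lemma~\ref{lem:trace} for the pullback of $\Gamma$ along $\Z^2\to D$. They are roots of unity of order prime to $p$, and we view them in $\pi_0E$ through the Weil pairing. Let $S$ be the set of commuting lifts of $(g,h)$ to $\Gamma$. Let $I$ be the set of simple $\C^\psi[N]$-modules fixed by $D$. Both are $P$-sets. Write $S_\lambda$ and $I_\lambda$ for the subsets on which $\epsilon$ takes the value $\lambda$.

A module $U\in I$ is a projective representation of its stabilizer in $P$, with multiplier $\pm\psi_U$. Its dimension is prime to $p$, so taking determinants shows that this multiplier is trivial. By~\eqref{eq:evch},
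\begin{equation}\label{eq:right}
\ev\ch(f_*\psi)=\sum_\lambda\lambda\,[I_\lambda].
\end{equation}

By (T3), $\ev\int_f[\psi]$ is the transfer along $S\sq(N\rtimes P)\to BP$ of the restriction of $[\psi]$. That restriction is the locally constant function $\epsilon$. Indeed, $[\psi]$ is pulled back from $K(\Z/m,2)$ for some $m$ prime to $p$, and the components of $\Lp K(\Z/m,2)$ are $E$-acyclic.

The covering $S\sq P\to S\sq(N\rtimes P)$ is pulled back from $B(N\rtimes P)$, which is $E$-equivalent to $BP$. So the transfer of $1$ along this covering is the pullback of $[N]$, where $N$ is viewed as a $P$-set. The projection formula gives
\begin{equation}\label{eq:left}
[N]\cdot\ev\int_f[\psi]=\sum_\lambda\lambda\,[S_\lambda].
\end{equation}
The class $[N]\in E^0(BP)$ is a unit, since its restriction to a point is $|N|$.

We compare~\eqref{eq:right} and~\eqref{eq:left} in the Burnside ring of $P$ with cyclotomic coefficients. There, elements are determined by their numbers of fixed points. So it is enough to prove the following form of the Glauberman--Dade correspondence~\cite{Glauberman,Dade}.

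\begin{lem}\label{lem:marks}
For every subgroup $P'\le P$,
\[
\sum_{s\in S^{P'}}\epsilon(s)=|N^{P'}|\sum_{U\in I^{P'}}\epsilon_U.
\]
\end{lem}

\begin{proof}
Write $N=N_0\times N_1$ with $N_0=N^{P'}$ and $N_1=[N,P']$. The commutator pairing of $\psi$ on $N$ is $P'$-invariant, so these factors are orthogonal. Hence $\C^\psi[N]=\C^\psi[N_0]\otimes\C^\psi[N_1]$.

The simple modules of $\C^\psi[N_1]$ form a torsor under the character group of the radical of the pairing on $N_1$. This group has order prime to $p$ and no nontrivial $P'$-fixed element. So exactly one simple module $U_1$ is fixed by $P'$. By coprime action $\Gamma^{P'}$ maps onto $D$ with kernel $N_0$, and it fixes $U_1$ by uniqueness. Thus $I^{P'}$ consists of the modules $U_0\otimes U_1$, where $U_0$ is a simple $\C^\psi[N_0]$-module fixed by $D$.

Applying Lemma~\ref{lem:trace} to $\Gamma^{P'}$, we are reduced to showing that $\epsilon_{U_0\otimes U_1}=\epsilon_{U_0}$. Lift $g$ and $h$ to $\Gamma^{P'}$. Their commutator lies in $N_0$, so they induce commuting automorphisms of $\End(U_1)$. These also commute with the action of $P'$. Choose operators $\alpha,\beta$ on $U_1$ that implement them. Their commutator is a scalar $c$, and by~\eqref{eq:block} we have $\epsilon_{U_0\otimes U_1}=c^{\pm1}\epsilon_{U_0}$. We show that $c=1$.

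The algebra $\End(U_1)$ is a twisted group algebra of the quotient $V$ of $N_1$ by the radical. The pairing on $V$ is nondegenerate, and $V^{P'}=0$. We argue by induction on $|V|$, the case $V=0$ being clear.

If $V\neq0$, choose $k\in P'$ that acts on $V$ as a nontrivial central element of the image of $P'$. The decomposition $V=V^k\oplus[V,k]$ is orthogonal and is preserved by all the automorphisms in question. The algebra factors accordingly as a tensor product of matrix algebras, and $c$ is the product of the two resulting scalars. The scalar for $V^k$ is $1$ by induction. So we may assume $V^k=0$.

Then $k$ has trace $1$ on $\End(U_1)$. If $\kappa$ is an operator of finite order that implements $k$, this says $|\tr\kappa|^2=1$. The operators $\alpha$ and $\beta$ commute with $\kappa$ up to scalars, and these scalars are $1$ because $\tr\kappa\neq0$. So $\alpha$ and $\beta$ preserve each eigenspace of $\kappa$. Taking determinants, the order $m$ of $c$ divides the dimension of each eigenspace. Hence $1/m^2=|\tr\kappa/m|^2$ is an algebraic integer, and $m=1$.
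\end{proof}

\subsection{Nonsolvable kernels and iterated K-theory}
For the last case we need relations among elliptic characters that do not come from equivalences of 2-representations. We obtain them by factoring the character through algebraic K-theory.

Let $\cK$ be the connected finite \'etale extension of $L_{K(1)}K(\C)\simeq KU_p$ obtained by adjoining the $n$th roots of unity. Fix a ring embedding $\pi_0\cK\to\pi_0E$. A 2-vector space $M$ determines a finite free $\cK$-module
\[
\cK(M)=\cK\otimes_{K(\C)}K(M),
\]
and this is a symmetric monoidal functor of $M$. In particular it gives a map $K(\Q/\Z,2)\to\Pic\cK$. The twist $\omega$ therefore defines a bundle of stable $\infty$-categories over $BP$ with fiber $\Perf(\cK)$. Let $\Perf(\cK)^{P,\omega}$ be its category of sections. A 2-representation $M$ of $(BP,\omega)$ gives an object $\cK(M)$ of this category.

\begin{prop}\label{prop:Phi}
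After enlarging the residue field of $E$, there is a homomorphism
\[
\Phi\colon K_0\big(\Perf(\cK)^{P,\omega}\big)\to E^0(BP,\omega)
\]
such that $\Phi[\cK(M)]=\ch(M)$ for every 2-representation $M$ of $(BP,\omega)$.
\end{prop}

\begin{proof}
Formal groups of height two over an algebraically closed field are all isomorphic. So by (R1) in~\S\ref{sec:redshift}, after enlarging the field there is an $E_\infty$-map $K(\cK)\to E$. The composite
\[
K(\Q_p/\Z_p,2)\to\Pic\cK\to GL_1K(\cK)\to GL_1E
\]
deloops to a pointed local system of rank one on $K(\Q_p/\Z_p,3)$.

The proof of Proposition~\ref{prop:lines} applies without change to local systems of $K(2)$-local $E$-modules on $\KK_{p^j}^m$. So this pointed local system is $\LL^{\otimes a}$ for a unique $a\in\Z_p$, and its multiplicative structure is unique. By (R2) its restriction to $\KK_p$ is nontrivial. Hence $a$ is a unit.

A field automorphism of $\C$ acts on $K(\C)$, and so on $\cK$. It multiplies the first map above by its $p$-adic cyclotomic character, which can be any unit. After precomposing with such an automorphism we may assume $a=1$.

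Since $P$ is a $p$-group, we may take $\omega$, and its null-homotopies on subgroups, to have $p$-primary coefficients. Let $\Phi$ be induced by the canonical map from the K-theory of a category of sections to the sections of the bundle of K-theory spectra, followed by $K(\cK)\to E$. If $\psi$ is a null-homotopy of $\omega$ on a subgroup, then the corresponding map for that subgroup sends $\cK(\psi)$ to $[\psi]$ by construction. The functors $\cK(-)$ and $K(-)$ preserve finite direct sums, so they commute with pushforward along coverings. The claim follows.
\end{proof}

Next we incorporate the pair $(g,h)$. Let $M$ be a 2-representation of $(BQ,\omega)$, with $Q$ as in~\eqref{eq:model}. The category $M^{\langle g\rangle}$ of $\langle g\rangle$-equivariant objects is a 2-representation of $(BP,\omega)$. It carries commuting actions of $\langle h\rangle$ and of the character group of $\langle g\rangle$, which acts by tensor product. Fix a generator $\chi$ of the character group and a primitive $n$th root of unity $\zeta\in\pi_0\cK$. For $\lambda\in\mu_n$ let
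\[
\cH_\lambda(M)\in\Perf(\cK)^{P,\omega}
\]
be the summand of $\cK(M^{\langle g\rangle})$ on which $\chi$ acts by $\zeta$ and $h$ acts by $\lambda$. It exists and is functorial because $n$ is invertible in $\cK$.

\begin{lem}\label{lem:sectors}
There is a choice of $\zeta$ such that, for all $M$,
\[
\ev\ch(M)=\sum_{\lambda\in\mu_n}\lambda\cdot\Phi[\cH_\lambda(M)].
\]
\end{lem}

\begin{proof}
We may assume that $M=M_D\boxtimes M_P$ is indecomposable. By Proposition~\ref{prop:Phi} the right side is $t\cdot\ch(M_P)$, where $t$ is the trace of $h$ on the $\zeta$-eigenspace of $\chi$ in $\pi_0\cK(M_D^{\langle g\rangle})$.

Consider an orbit of $\langle g\rangle$ on the simple objects of $M_D$, with stabilizer of order $d$. It gives $d$ simple equivariant objects, which $\chi$ permutes cyclically. So the $\zeta$-eigenspace has one line for each simple object fixed by $g$, and $h$ permutes these lines.

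If $M_D$ has rank greater than one, then no simple object is fixed by both $g$ and $h$, and $t=0$. If $M_D$ has rank one, then $h$ acts on the simple equivariant objects as $\chi^b$, where $M_D\mapsto b$ is an isomorphism $H^2(D)\to\Z/n$. In that case $t=\zeta^b$. Choose $\zeta$ so that $\zeta^b=\epsilon(M_D)$, and compare with~\eqref{eq:evch}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauging}]
Suppose that $N$ is not solvable. By (G1) in~\S\ref{sec:groups}, there is a finite $G$-CW complex $Z$ such that $Z^H$ is contractible for solvable $H$ and empty otherwise. Let $Z_j$ be its $G$-set of $j$-cells. For a finite $G$-set $O$ put
\[
M_O=f_*(\psi\boxtimes\Vect^O).
\]
The kernels of $Z_j\sq G\to BQ$ are solvable, hence proper, subgroups of $N$. By induction,
\begin{equation}\label{eq:cells}
\ch(M_{Z_j})=\int_f[\psi]\cdot[Z_j].
\end{equation}

The element $\sum_j(-1)^jZ_j$ of the Burnside ring is idempotent, since each $Z^H$ has Euler characteristic $0$ or $1$. Its image in $\pi_0\Ell_E(BG)=E^0(\Lp BG)$ restricts to $1$ at every point, since $Z^H$ is contractible for abelian $H$. The image is therefore an invertible idempotent, so
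\begin{equation}\label{eq:idem}
\sum_j(-1)^j[Z_j]=1.
\end{equation}

The assignment $O\mapsto\cK(M_O^{\langle g\rangle})$ is contravariant in $O$, compatibly with the actions of $P$, $h$ and $\chi$. Extend it from orbits to finite $G$-CW complexes by sending finite colimits to limits. We claim that it sends $Z\to\pt$ to an equivalence. This can be checked on underlying $\cK$-modules.

Let $G'\le G$ be the preimage of $\langle g\rangle$. Then $M_O^{\langle g\rangle}$ is the category of $\psi$-twisted $G'$-equivariant vector bundles on $O$. The skeletal filtration of $Z$ gives a spectral sequence. Its second page is the $G'$-equivariant Bredon cohomology of $Z$ with coefficients
\[
H\longmapsto K_0(\C^\psi[H])\otimes\pi_*\cK.
\]
This Mackey functor is a module over the representation ring functor. By (G2) the cohomology is concentrated in degree zero and equals that of a point. This proves the claim.

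Pass to the summands $\cH_\lambda$ and use the skeletal filtration again. In $K_0(\Perf(\cK)^{P,\omega})$ we obtain
\[
[\cH_\lambda(f_*\psi)]=\sum_j(-1)^j[\cH_\lambda(M_{Z_j})].
\]
Now Lemma~\ref{lem:sectors}, \eqref{eq:cells} and~\eqref{eq:idem} give
\[
\ev\ch(f_*\psi)=\sum_j(-1)^j\ev\ch(M_{Z_j})=\ev\int_f[\psi].
\]
So $\ev\delta=0$ in the last of the three cases, and the induction is complete.
\end{proof}

\section{Morita invariance}\label{sec:Morita}

\subsection{A review of the Morita category}
Let $\Mor$ be the following category. Its objects are finite groupoids with a twist. A morphism $(X_1,\omega_1)\to(X_2,\omega_2)$ is an equivalence class of 2-representations of $(X_1\times X_2,\omega_2-\omega_1)$. Composition is
\[
M'\circ M=(\pr_{13})_*(\pr_{12}^*M\boxtimes\pr_{23}^*M'),
\]
and the identity is the pushforward of $\Vect$ along the diagonal. Products of groupoids make $\Mor$ symmetric monoidal.

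A morphism $(BG,\omega)\to(BH,\eta)$ is a bimodule category over $\Vect_H^\eta$ and $\Vect_G^\omega$, and composition is the relative tensor product~\cite{ENO1}. Equivalently, it is a linear 2-functor between the 2-categories of twisted 2-representations. By theorems of Etingof--Nikshych--Ostrik, two such objects are isomorphic if and only if their Drinfeld centers are braided equivalent~\cite[Theorem~3.1]{ENO2}. The automorphism group of $(BG,\omega)$ is the group of isomorphism classes of braided autoequivalences of the center~\cite[Theorem~1.1]{ENO1}.

\subsection{The action of bimodule categories}

\begin{defn}
For a morphism $M\colon(X_1,\omega_1)\to(X_2,\omega_2)$ in $\Mor$, define a map of $\TMF$-modules
\[
T(M)\colon\TMF(X_1,\omega_1)\to\TMF(X_2,\omega_2),\qquad T(M)(x)=\int_{\pr_2}\ch(M)\cdot\pr_1^*x.
\]
\end{defn}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $R$ be a chart or $\TMF[1/6]$. The assignments $(X,\omega)\mapsto R\otimes_\TMF\TMF(X,\omega)$ and $M\mapsto T(M)$ define a symmetric monoidal functor from $\Mor$ to the homotopy category of perfect $R$-modules. It sends direct sums of bimodule categories to sums of maps.
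\item If $M$ is invertible, then $T(M)$ is an equivalence of $\TMF$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
By base change and the projection formula, $T(M')\circ T(M)$ is the integral operator with kernel
\[
\int_{\pr_{13}}\pr_{12}^*\ch(M)\cdot\pr_{23}^*\ch(M')=\int_{\pr_{13}}\ch(\pr_{12}^*M\boxtimes\pr_{23}^*M').
\]
By Theorem~\ref{thm:gauging} this kernel equals $\ch(M'\circ M)$ over $R$. The diagonal $\Delta$ of a finite groupoid is a covering. So the identity morphism has character $\int_\Delta1$, which acts as the identity. Additivity and compatibility with products follow from the corresponding properties of $\ch$ and from Lemma~\ref{lem:retract}. This proves (1).

If $M$ is invertible, then by (1) the map $T(M)$ is an equivalence on every chart. The map of $\TMF$-modules is the limit of these equivalences. This proves (2).
\end{proof}

\begin{cor}\label{cor:center}
If $\cZ(\Vect_G^\omega)$ and $\cZ(\Vect_H^\eta)$ are braided equivalent, then $\TMF(BG,\omega)\simeq\TMF(BH,\eta)$ as $\TMF$-modules. The group of isomorphism classes of braided autoequivalences of $\cZ(\Vect_G^\omega)$ acts, in the homotopy category, on $\TMF(BG,\omega)[1/6]$ and on $\Ell_R(BG,\omega)$ for every chart $R$.
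\end{cor}

\begin{rmk}
A fusion category is \emph{group-theoretical} if it is Morita equivalent to some $\Vect_G^\omega$. Its simple objects need not be invertible, and the pair $(G,\omega)$ is in general not unique. Corollary~\ref{cor:center} shows that $\TMF(BG,\omega)$ is an invariant of the fusion category itself.
\end{rmk}

\subsection{A few examples}

\begin{ex}[Dualizing a normal subgroup]
Let $G$ be an extension of $Q$ by an abelian group $A$, with class $x\in H^2(Q;A)$. Let $y\in H^1(\widehat A\rtimes Q;\widehat A)$ be the tautological class. Then $\Vect_G$ is Morita equivalent to $\Vect_{\widehat A\rtimes Q}^{\,y\cup x}$; see~\cite{Naidu}. Hence
\[
\TMF(BG)\simeq\TMF\big(B(\widehat A\rtimes Q),\,y\cup x\big).
\]
For split extensions, this says that $A\rtimes Q$ and $\widehat A\rtimes Q$ have equivalent modules of equivariant topological modular forms. For central extensions of abelian groups, it says that the equivariant $\TMF$ of any group of nilpotency class two is a twisted equivariant $\TMF$ of an abelian group.
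\end{ex}

\begin{ex}[Morava E-theory]
The categories $\Rep(G)$ and $\Vect_G$ are Morita equivalent. So the module $\TMF(BG)$ is determined by $\Rep(G)$ as a monoidal category, without its symmetry. This category does not determine $G$ in general~\cite{EG}. For a $p$-group, extension of scalars to a supersingular point gives the height two Morava E-theory of $BG$. It follows that the even and odd dimensions of $K(2)^*(BG)$ are invariants of the Drinfeld center of $\Rep(G)$.
\end{ex}

\begin{ex}[Decomposition]
Take $\psi=0$ in Example~\ref{ex:Mackey}. For a chart $R$ and any class $x\in\pi_*\Ell_R(BQ)$, Theorem~\ref{thm:gauging} and the projection formula give
\[
\int_ff^*x=\sum_{[U]}\mathrm{tr}_{Q_U}^Q\big([\psi_U]\cdot x|_{Q_U}\big).
\]
The sum is over the $Q$-orbits of irreducible representations of $N$. So gauging a subgroup that acts trivially produces a sum of induced classes with discrete torsion. This is an integral form of the decomposition of orbifolds proposed in~\cite{HHPS}.
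\end{ex}

\appendix

\section{Background}\label{sec:background}

\subsection{Tempered local systems}\label{sec:tempered}
Let $R$ be an $E_\infty$-ring with an oriented elliptic curve $C$. To each $\pi$-finite space $X$, Lurie~\cite[\S5]{LurieIII} assigns a presentably symmetric monoidal $R$-linear $\infty$-category $\Loc_R(X)$. For a point it is the category of $R$-modules. Write $\Gamma(X,-)$ for pushforward to a point and $\Ell_R(X)=\Gamma(X,\one)$. For $X=BG$ this is the $G$-equivariant elliptic cohomology of a point.

\begin{itemize}
\item[(T1)] \emph{Ambidexterity} \cite[\S4.7, \S6.2 and \S7]{LurieIII}. For a map $f\colon Y\to X$ of $\pi$-finite spaces, $f^*$ has left and right adjoints, and there is a canonical equivalence $f_!\simeq f_*$. These functors satisfy base change and the projection formula, and commute with extension of scalars. The resulting transfers
\[
\int_f\colon\Gamma(Y,f^*\cF)\to\Gamma(X,\cF)
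\]
have the same properties and are compatible with composition. The module $\Ell_R(X)$ is perfect.

\item[(T2)] \emph{Eilenberg--MacLane spaces} \cite[\S4.4]{LurieIII}. The module $\Ell_R(K(\Z/N,d))$ is projective of rank $N^{\binom2d}$. The spectrum of its $\pi_0$ is $C[N]$ for $d=1$. For $d=2$ it is the exterior square of $C[N]$, which the Weil pairing identifies with $\mu_N$.

\item[(T3)] \emph{Characters} \cite[\S\S4.2--4.3, \S\S6.3--6.4 and \S7]{LurieIII}; see also~\cite{BenMoshe}. Let $R$ be rational or $K(n)$-local. Suppose that the torsion of $C$ is split as the sum of a constant group $\Lambda$ and a connected $p$-divisible group, the latter being zero in the rational case. Put
\[
\Lp X=\colim_{\Lambda_0\subset\Lambda\text{ finite}}\Map(B\widehat{\Lambda}_0,X).
\]
There is a symmetric monoidal functor from $\Loc_R(X)$ to local systems on $\Lp X$ of rational, respectively $K(n)$-local, $R$-modules. It commutes with pullback and pushforward, and it induces an equivalence on global sections when these are perfect. It carries $\int_f$ to the transfer of~\cite{HL} along $\Lp f$. In the rational case $\Lp X=\Map(T^2,X)$, and transfers are sums weighted by homotopy cardinality.
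\end{itemize}

\subsection{Redshift}\label{sec:redshift}
Let $\cK$ be a nonzero $K(1)$-local $E_\infty$-ring.

\begin{itemize}
\item[(R1)] \emph{The chromatic Nullstellensatz} \cite{BSY}. The ring $L_{T(2)}K(\cK)$ is nonzero. Every nonzero $T(2)$-local $E_\infty$-ring has an $E_\infty$-map to a height two Lubin--Tate theory over some algebraically closed field.

\item[(R2)] \emph{Cyclotomic redshift} \cite{BMCSY}. For a $T(n)$-local $E_\infty$-ring $A$, call a map of spectra $\Sigma^n\Z/p\to gl_1A$ \emph{primitive} if it is not null over any nonzero $T(n)$-local commutative $A$-algebra. If $\Sigma\Z/p\to gl_1\cK$ is primitive, then so is the composite
\[
\Sigma^2\Z/p\to\mathrm{pic}(\cK)\to gl_1L_{T(2)}K(\cK).
\]
\end{itemize}

We apply these to an extension of $L_{K(1)}K(\C)$, which is $KU_p$ by Suslin's theorem~\cite{Suslin}. The map $\Sigma\Z/p\to gl_1\cK$ given by $\mu_p\subset\C^\times$ is primitive, because the characters of $\Z/p$ form a basis of $KU_p^0(B\Z/p)$.

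\subsection{Some finite group theory}\label{sec:groups}
Let $G$ be a finite group.

\begin{itemize}
\item[(G1)] \emph{Oliver's theorem} \cite{Oliver}. There is a smooth action of $G$ on a disk $Z$ such that $Z^H$ is a disk for every solvable subgroup $H$ and is empty for every other subgroup. In particular, the family of solvable subgroups has a finite universal $G$-CW complex.

\item[(G2)] \emph{Brauer--Dress induction} \cite{Dress}. By Brauer's theorem, the unit of the representation ring is a sum of classes induced from solvable subgroups. Consequently, let a Mackey functor be a module over the representation ring functor. Then the Bredon cohomology of the universal space for solvable subgroups, with these coefficients, is concentrated in degree zero. In degree zero it is the value of the Mackey functor at $G$.
\end{itemize}

\end{document}
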